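\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Limit theorems for fronts in parabolic equations with a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with a bounded Poissonian potential in $\R^d$ and the associated branching diffusion. Inside a certain cone in the $(t,x)$ space, the fundamental solution is governed by one exceptional island of the medium, and its logarithm has Gumbel fluctuations.

When the branching rate is below a threshold, the front of the population lies inside this cone. We show that it is then delayed by a multiple of $t/(\ln t)^{2/d}$ and fluctuates on the scale $t/(\ln t)^{1+2/d}$. The limit law of the arrival time at a distant point is a last passage functional of a Poisson process. For $d\ge2$, the limit law of the maximal displacement is the Gumbel law. The lag behind the front of the linear equation has the same almost linear order as the fluctuations. At and above the threshold, these effects disappear.
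\end{abstract}

\section{Introduction}

Consider the fundamental solution $p(t,x,y)$ of the equation
\begin{equation}\label{eq}
\frac{\partial p}{\partial t}=\frac12\Delta p+v(x)p,\qquad v=b-V,\qquad V(x)=\max_{z\in\omega}W(x-z),\quad x\in\R^d.
\end{equation}
Here $\omega$ is a Poisson point process of intensity $\nu>0$. The function $W\ge0$ is radial, Lipschitz, and supported in the unit ball, with $W(0)=\max W=h>0$. We assume that $b>h$. For large $\nu$, the potential $v$ is close to the background value $b-h$ except in the holes of the Poisson cloud, and each hole acts as a compactly supported source.

Equation (\ref{eq}) describes the mean density of the following particle system. One particle starts at the origin, and the particles move as independent Brownian motions and split in two at the rate $v$. We write $\PP$ for the law of $\omega$, and $\mathrm P,\mathrm E$ for the probability and expectation given $\omega$. Let $B(x)$ be the closed unit ball centered at $x$, and let $N(t,B(x))$ be the number of particles in it at time $t$. Let $T(x)$ be the first time a particle visits $B(x)$, and
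\[
T_A(x)=\inf\{t:\mathrm P(N(t,B(x))\ge1)\ge 1/2\},\qquad T_B(x)=\inf\{t:\mathrm EN(t,B(x))\ge1\}.
\]
These are the arrival times of the two fronts discussed by Koralov and Vainberg \cite{KV}: that of the occupied region and that of the linear equation. Let $M_t$ be the largest distance of a particle from the origin at time $t$. Our main result gives the limit laws of all these quantities.

Let $j_d$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball. The two relevant scales are
\[
\beta=\beta(X)=j_d\Big(\frac{\nu|B(0)|}{d\ln X}\Big)^{2/d},\qquad \eps=\eps(X)=\frac{2\beta}{d^2\ln X}.
\]
Let $\Pi$ be a Poisson process of points $(s,w,g)\in(0,1)\times\R^{d-1}\times\R$ with intensity $e^{-g}\,ds\,dw\,dg$ (there is no $w$ if $d=1$). Put
\begin{gather}
\chi^*=\max_{\Pi}\Big(g-\frac{|w|^2}{2s(1-s)}\Big),\qquad \chi=\lim_{K\to\infty}\chi_K,\nonumber\\
\chi_K=\max\sum_{j=0}^k\Big(g_j(s_{j+1}-s_j)-\frac{|w_{j+1}-w_j|^2}{2(s_{j+1}-s_j)}\Big).\label{chi}
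\end{gather}
In (\ref{chi}), $(s_0,w_0,g_0)=(0,0,-K)$ and $(s_{k+1},w_{k+1})=(1,0)$. The maximum is over $k\ge0$ and points $(s_j,w_j,g_j)\in\Pi$, $1\le j\le k$, with $s_0<\dots<s_k$ and $g_0<\dots<g_k$. The variable $\chi^*$ has a shifted Gumbel law. The sign $\Rightarrow$ stands for convergence in distribution with respect to both sources of randomness.

\begin{theorem}\label{main}
There are constants $\alpha>0$ and $\tau\ge0$, depending only on $d,\nu,W$, for which the following statements hold. Put $\mu=\alpha/b$ and $\kappa=(\alpha-b\tau)/b^2$, and let $X=|x|\to\infty$.

(a) For each $\theta>\tau$, there is a non-random $l(X)=(b\theta-\alpha)X-(\theta-\tau+o(1))\beta X$ such that
\[
\frac{\ln p(\theta X,x,0)-l(X)}{(\theta-\tau)\eps X}\Rightarrow\chi^*.
\]

(b) If $b\tau<\alpha$, there is a non-random $t_*(X)=\mu X+(\kappa+o(1))\beta X$ such that
\[
\frac{1}{\kappa\eps X}\big(t_*(X)-T(x),~t_*(X)-T_A(x),~t_*(X)-T_B(x)\big)\Rightarrow(\chi,\chi,\chi^*).
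\]
Almost surely, $-\infty<\chi<\chi^*$. In particular, $\chi$ is not a constant.

(c) If $b\tau<\alpha$ and $d\ge2$, there is a non-random $r_*(t)=t/\mu-(\kappa\mu^{-2}+o(1))\beta(t)t$ such that
\[
\frac{M_t-r_*(t)}{\kappa\mu^{-2}\eps(t)t}\Rightarrow\Theta\quad\text{as }t\to\infty,\qquad\text{where }\ \PP(\Theta\le y)=\exp(-e^{-y}).
\]

(d) If $b\tau\ge\alpha$, there is $\mu'>0$ such that each of $T(x),T_A(x),T_B(x)$ equals $\mu'X+o(X(\ln X)^{-m})$ in probability, for every $m$.

(e) As $\nu\to\infty$, $\alpha\to\sqrt{2h}$ and $\tau\to1/\sqrt{2h}$. Thus $b\tau<\alpha$ whenever $h<b<2h$ and $\nu$ is large enough.
\end{theorem}

\noindent{\bf Remark 1.} Part (a) concerns the interior of the cone $\tau|x|=t$. It is the counterpart, for a random medium, of the ground state asymptotics in \cite[Theorem 1.1(a)]{KV}. The condition $b\tau<\alpha$ says that the front lies in this interior. By Parts (b) and (d), it is necessary and sufficient for a delay of order $X/(\ln X)^{2/d}$. The difference $T_A-T_B$ is then of order $X/(\ln X)^{1+2/d}$, while in a homogeneous medium it is logarithmic.
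\medskip

\noindent{\bf Remark 2.} Let $u$ solve the FKPP equation $u_t=\frac12\Delta u+v(x)u(1-u)$ with $u(0,\cdot)=1_{B(0)}$. Then $u(t,x)$ is the probability that the process started at $x$ has a particle in $B(0)$ at time $t$. The law of $V$ is invariant under the map $y\mapsto x-y$. Hence the first time at which $u(\cdot,x)$ reaches $1/2$ is distributed as $T_A(x)$, and Parts (b) and (d) apply to it.
\medskip

\noindent{\bf Remark 3.} The constants $\alpha,\tau$ are defined in Lemma \ref{exp}, and the centering functions are defined in the proof. Only their first two terms are given explicitly. We do not identify the fluctuations when $b\tau\ge\alpha$. The isotropy of the medium is used in an essential way.
\medskip

The mechanism is as follows. Below the threshold, a population that travels at its optimal speed decreases on the way. It must therefore first multiply in a large hole of the cloud, an island. The mean $\mathrm EN$ uses the best island near the segment $[0,x]$, although it is very unlikely that any particle gets there early enough. This produces $\chi^*$. The actual population can use an island only after reaching it, so it moves along a chain of better and better islands. This produces $\chi$. For $M_t$ the direction is free, and one island, reached early, decides the outcome.

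Let us compare the theorem with earlier work. For constant $v$, the logarithmic delay is due to Bramson \cite{Br}, and the limit law of $M_t$ for $d\ge2$ to Kim, Lubetzky and Zeitouni \cite{KLZ}. Fronts driven by one localized source were studied in \cite{LS,NS,HK}. Lalley and Sellke \cite{LS} found that a sufficiently strong source prevails over a constant background; the condition $b<2h$ in Part (e) is the analogue of theirs.

For bounded random potentials and $d=1$, \v Cern\'y and Drewitz \cite{CD} and Drewitz and Schmitz \cite{DS} proved that both fronts have Gaussian fluctuations of order $\sqrt t$ and are within $O(\ln t)$ of each other. They assume a condition, called (VEL), which places the front outside the range of speeds where the growth exponent of $p$ is linear. Media that violate it are constructed in \cite{DS}, where their behavior is posed as an open question. By Part (a), the case $b\tau<\alpha$ belongs to that regime. For $d\ge2$, there are shape theorems and large deviation principles \cite{CP,Sz}, and results on the total population \cite{En}. We know of no published limit law for the front in a bounded stationary random medium with $d\ge2$. Chains of islands appear in the work of Ortgiese and Roberts \cite{OR} on unbounded Pareto potentials, where the propagation is superlinear.

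Several tools are borrowed. The dilation of the Poisson cloud in the Appendix is an idea of Sznitman \cite{Sz2}. Lemma \ref{exp} follows the scheme of concentration and doubling from \cite{Al,Sz1}. The new difficulty there is that the exponents are needed at energies inside the spectrum.

\section{Proof of the main result}

We begin with four lemmas. The letters $c,C$ denote positive constants, and ``w.h.p.'' means with $\PP$-probability tending to one as $X\to\infty$. Let $\xi_t$ be a Brownian motion, with expectation $\mathbf E_x$. We use the many-to-one formula: the mean number of particles whose trajectories, stopped at a stopping time $\varsigma$, belong to a set $\mathcal A$ is $\mathbf E_0[\exp\int_0^\varsigma v(\xi_s)ds;\mathcal A]$.

Let $H_U=-\frac12\Delta+U$, with quadratic form $\mathcal E$. Let $\lambda(D,U)$ be the bottom of its Dirichlet spectrum in $D$, and $\lambda(D)=\lambda(D,V)$. For bounded Lipschitz $\phi$,
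\begin{equation}\label{agmon}
\mathcal E(\phi\psi)=\langle\phi^2\psi,H_U\psi\rangle+\tfrac12\|\psi\nabla\phi\|^2 .
\end{equation}
Summing this over a partition $\sum\phi_i^2=1$ gives the usual IMS localization formula.

\medskip\noindent{\it Islands.}
Put $\I(u)=\nu|B(0)|(j_d/u)^{d/2}$, so that $\I(\beta)=d\ln X$. For a cube $D$ with side between $3(j_d/u)^{1/2}$ and $u^{-1/2}\ln^{10}(1/u)$, we have the Lifshitz estimate
\begin{equation}\label{lif}
\ln\PP(\lambda(D)\le u)=-\I(u)(1+O(u^c)),\qquad u\downarrow0.
\end{equation}
Let $\eta=1/(10d)$, $L=\ln^2(1/\beta)$, $\rho=\beta^{-1/2}L$, and $Q(z,r)=z+(-r,r)^d$. Points of $\rho\mathbb Z^d$ are called sites. For a site $z$, let $\lambda_z=\lambda(Q(z,5\rho))$ and $J_z=\overline{Q(z,20\rho)}$. We call $z$ an {\it island} if $\lambda_z\le(1+\eta)\beta$ and $z$ is the lexicographically first minimizer of $\lambda_{z'}$ over the sites $z'\in J_z$. Let
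\[
n(u)=\rho^{-d}\,\PP(0\text{ is an island},\ \lambda_0\le u).
\]
Estimate (\ref{lif}) and the next lemma are proved in the Appendix.

\begin{lemma}\label{isl}
(i) Uniformly for $|u/\beta-1|\le\eta$, we have $\ln n(u)\sim-\I(u)$ and $\PP(\lambda_0\le u)\le C\rho^dn(u)$. If $u\sim\beta$ and $g$ is bounded, then $n(u-g\eps)/n(u)=e^{-g}+o(1)$.

(ii) Fix $C_0$. Let $U_u$ be equal to $h$ outside the ball $B(0,C_0X)$ and on the cubes $J_z$ of all islands with $\lambda_z<u$, and equal to $V$ elsewhere. W.h.p., $H_{U_u}\ge u-\eps^3$ for all $u\le(1+\eta)\beta$.
\end{lemma}

Iterating (i), we get
\begin{equation}\label{ratio}
\ln\big(n(u-g\eps)/n(u)\big)=-g+o(1+|g|),\qquad u\sim\beta,\quad|g|\le\sqrt{\ln X}.
\end{equation}
Distinct islands are more than $20\rho$ apart. Hence, for $z\ne z'$ and $u,u'\sim\beta$,
\begin{equation}\label{pair}
\PP(z,z'\text{ are islands},\ \lambda_z\le u,\ \lambda_{z'}\le u')\le C\rho^{2d}n(u)n(u').
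\end{equation}
Such events at sites more than $60\rho$ apart in the sup-norm are independent.

Fix $q>0$, to be specified later. By (i), we can choose $a\sim\beta$ with $n(a)X^d(q\eps)^{(d-1)/2}\to1$. Define the height and the rescaled position of an island by
\[
g_z=(a-\lambda_z)/\eps,\qquad z=(s_zX,\ w_zX\sqrt{q\eps}).
\]
In the Chen--Stein bound for Poisson approximation \cite{AGG}, the error is controlled by the sums, over dependent pairs of sites, of the joint probabilities and of the products of probabilities. By (\ref{pair}), both sums tend to zero. So the points $(s_z,w_z,g_z)$ converge to a Poisson process with intensity $e^{-g}ds\,dw\,dg$, on sets where $s,w$ are bounded and $g$ is bounded below. Using the Skorokhod representation, we take this convergence to be almost sure, and $\Pi$ to be the restriction of the limit to $0<s<1$.

Let $S_K$ consist of the islands in $B(0,2C_0X)$ with $g_z>-K$ and of the origin $o$, to which we assign $g_o=-K$ and $\lambda_o=a+K\eps$. By (\ref{ratio}) and the Markov inequality, w.h.p.
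\begin{equation}\label{size}
|S_K|\le\eps^{-d},\qquad \max_{S_K}g_z\le\bar g:=d\ln(1/\eps).
\end{equation}

\medskip\noindent{\it Green's functions.}
Fix a large $R$. Suppose that $0\le U\le h$, $-R\le\delta\le1$, and $H_U-\delta\ge\gamma$ with $\gamma\in(0,1]$. Put
\[
Y_t=\exp\int_0^t(\delta-U(\xi_s))ds,\qquad G_y=(H_U-\delta)^{-1}1_{B(y)},\qquad \Gamma(x,y)=\int_{B(x)}G_y=\Gamma(y,x).
\]
By the Feynman--Kac formula, $Y_tG_y(\xi_t)$ is a supermartingale. For any stopping time $\varsigma$,
\begin{equation}\label{stop}
G_y(x)\ge\mathbf E_x[Y_\varsigma G_y(\xi_\varsigma);\varsigma<\infty],
\end{equation}
with equality if $\varsigma$ does not exceed the hitting time of $B(y)$.

\begin{lemma}\label{green}
With constants depending only on $d,h,R$, the following hold.

(i) $G_y\ge c$ on $B(y)$, and $G_y(x')\le e^{C(1+|x-x'|)}G_y(x)$. Thus $G_y(x)\asymp\Gamma(x,y)$.

(ii) $e^{-C(1+|x-y|)}\le\Gamma(x,y)\le C\gamma^{-1}e^{-\sqrt\gamma|x-y|}$.

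(iii) $\Gamma(x,y)\ge c\gamma\,\Gamma(x,z)\Gamma(z,y)$.

(iv) If $U\le U'\le h$ and $U'=U$ outside $B(z,r)$, $r\ge1$, then $\Gamma\le e^{Cr}\gamma^{-2}\Gamma'$, where $\Gamma'$ corresponds to $U'$.
\end{lemma}
\begin{proof}
The bound $G_y\ge c$ comes from the times $t\le1$ in the Feynman--Kac formula. So $G_y$ solves a Schr\"odinger equation with the bounded potential $U-\delta-1_{B(y)}/G_y$. The Harnack inequality gives (i) and the lower bound in (ii). For the upper bound, use (\ref{agmon}) with $\psi=G_y$ and $\phi=\exp(\sqrt\gamma\min(|\cdot-y|,|x-y|))$; it gives $\|\phi G_y\|\le C/\gamma$. For (iii), apply (\ref{stop}) to $G_y$ and to $G_z$ at the hitting time of $B(z)$.

The resolvent identity and (i) give $\Gamma(x,y)\le\Gamma'(x,y)+e^{Cr}\Gamma'(x,z)\Gamma(z,y)$. The same inequality for the pair $(y,z)$ gives $\Gamma(z,y)\le e^{Cr}\gamma^{-1}\Gamma'(z,y)$. Now (iv) follows from (iii).
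\end{proof}

Let $\varsigma$ be the exit time from $B(x,r)$. Choose at most $Cr^{d-1}$ points $z$ on its boundary such that the balls $B(z)$ cover the boundary. By (\ref{stop}) and (i),
\begin{equation}\label{exit}
\mathbf E_xY_\varsigma\le C\sum_z\Gamma(x,z).
\end{equation}

We need $\Gamma$ for positive $\delta$, which lie in the spectrum of $H_V$. We therefore modify the medium. For small $\sigma>0$, let $r_\sigma=C_*\sigma^{-1/2}$. Set $V^\sigma=h$ on all the open balls of radius $r_\sigma$ in which the principal eigenvalue of $H_V$ is less than $2\sigma$, and $V^\sigma=V$ elsewhere. If $C_*$ is large, the IMS formula gives $H_{V^\sigma}\ge\sigma$ for every $\omega$. The field $V^\sigma$ is stationary and isotropic, and $V^\sigma(x)$ depends only on the points in $B(x,3r_\sigma)$. By (\ref{lif}),
\begin{equation}\label{rare}
\PP(V^\sigma\not\equiv V\text{ on }B(0))\le\exp(-c\sigma^{-d/2}).
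\end{equation}
By monotonicity of $\lambda(D)$ in $\omega$, this bound is uniform in $\nu\ge1$. We write $\Gamma^\sigma_\delta$ for $\Gamma$ when $U=V^\sigma$ and $\delta\le\sigma/2$.

\begin{lemma}\label{exp}
There are concave non-increasing functions $\alpha_\sigma(\delta)\le\sqrt{2(h-\delta)}$, $\delta\le\sigma/2$, such that, for small $\sigma$ and $\delta\ge-R$,
\begin{gather}
\PP\big(|\ln\Gamma^\sigma_\delta(x,y)+\alpha_\sigma(\delta)r|>r^{3/4}\big)\le e^{-r^{1/4}}\quad\text{if }r=|x-y|\ge\sigma^{-30-5d},\label{conc}\\
|\alpha_\sigma(\delta)-\alpha_{\sigma'}(\delta)|\le C_m\sigma^m\quad\text{if }\sigma'\le\sigma,\ \delta\le\sigma'/2,\ m\ge1.\label{comp}
\end{gather}
The limits
\[
\alpha(\delta)=\lim_{\sigma\downarrow0}\alpha_\sigma(\delta)\ \ (\delta\le0),\qquad \tau=\lim_{\delta\downarrow0}\tau_\delta,\quad\text{where }\tau_\delta=\frac{\alpha_{2\delta}(0)-\alpha_{2\delta}(\delta)}{\delta},
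\]
exist, with $\alpha:=\alpha(0)>0$ and $\tau\le\tau_\delta+C\delta$. The constants are uniform in $\nu\ge1$. On $[\sigma/6,\sigma/3]$, as $\sigma\downarrow0$, we have $\alpha_\sigma(\delta)=\alpha-\tau\delta+o(\sigma)$, and all the difference quotients of $\alpha_\sigma$ are $-\tau+o(1)$.
\end{lemma}
\begin{proof}
We use Talagrand's inequality in the following form \cite[Chapter 4]{Le}. Let $Z$ be a function of independent coordinates $\omega_i$. Suppose that
\[
Z(\omega')\ge Z(\omega)-\sum_{i:\,\omega_i\neq\omega_i'}a_i(\omega)\quad\text{for all }\omega,\omega',\qquad\text{where }\sum a_i^2(\omega)\le\Sigma.
\]
Then $\PP(|Z-{\rm med}Z|>u)\le4e^{-u^2/4\Sigma}$.

Take $Z=\ln\Gamma^\sigma_\delta(x,y)$, and let $\omega_i$ be the configurations in the cubes of a grid with mesh $r_\sigma$. Remote cubes have a uniformly small effect by Lemma \ref{green}(ii), so we may allow infinitely many coordinates. Normalize the Feynman--Kac representation of $\Gamma^\sigma_\delta(x,y)$ to a probability measure on paths of finite duration. By the Jensen inequality, we can take $a_i$ to be $h$ times the mean time spent in the $3r_\sigma$-neighborhood of the $i$-th cube. The occupation density is $G_xG_y/\Gamma(x,y)$, which is at most $C/\sigma$ by Lemma \ref{green}(iii). The mean duration is at most $4\sigma^{-1}\ln(\Gamma^\sigma_{\delta+\sigma/4}/\Gamma^\sigma_\delta)\le Cr/\sigma$, by the Jensen inequality and Lemma \ref{green}(ii). So $\sum a_i^2\le C\sigma^{-2-d/2}r\le r^{1.1}$. With $\varphi(r)=-\mathbb EZ$, we obtain
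\begin{equation}\label{conc0}
\PP(|Z+\varphi(r)|>r^{0.7})\le e^{-r^{1/4}}.
\end{equation}

By Lemma \ref{green}(iii), $\varphi+C\ln(1/\sigma)$ is subadditive. Hence $\alpha_\sigma(\delta)=\lim\varphi(r)/r$ exists, and $\varphi(r)\ge\alpha_\sigma r-C\ln(1/\sigma)$. It is concave and non-increasing in $\delta$, since $Z$ is convex and increasing. Its upper bound follows from $V^\sigma\le h$.

If $|x-y|=2r+1$, apply (\ref{stop}) and (\ref{exit}) to $B(x,r)$ and then to $B(y,r)$. This gives
\[
\Gamma(x,y)\le C\sigma^{-1}\sum_z\Gamma(x,z)\sum_{z'}\Gamma(y,z'),\qquad |z-x|=|z'-y|=r,
\]
with at most $Cr^{d-1}$ terms in each sum. By (\ref{conc0}), $\varphi(2r)\ge2\varphi(r)-Cr^{0.7}$. Iterating, we get $\alpha_\sigma r\ge\varphi(r)-Cr^{0.7}$, and (\ref{conc}) follows.

It suffices to prove (\ref{comp}) for $\sigma'\ge\sigma/2$ and to sum over dyadic scales. Let $r=\sigma^{-4m-60-10d}$. By (\ref{rare}), $V^\sigma=V^{\sigma'}$ in $B(x,r^2)$ with probability close to one. On this event, the resolvent identity and Lemma \ref{green}(ii) show that $\Gamma^\sigma_\delta(x,y)/\Gamma^{\sigma'}_\delta(x,y)\in[1/2,2]$. By (\ref{conc}), $|\alpha_\sigma-\alpha_{\sigma'}|\le3r^{-1/4}$.

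Thus $\alpha(\delta)$ exists. Since $\alpha_\sigma(0)\ge\sqrt\sigma$ by Lemma \ref{green}(ii), we have $\alpha\ge\sqrt\sigma-C\sigma^2>0$. By concavity and (\ref{comp}), $\tau_{\delta'}\le\tau_\delta+C\delta$ for $\delta/2\le\delta'\le\delta$. By summation, the same holds for all $\delta'\le\delta$, so the limit $\tau$ exists. Using (\ref{comp}) again, we get $\alpha_\sigma(\delta)=\alpha-\tau\delta+o(\sigma)$ on $[\sigma/8,\sigma/2]$. Concavity gives the claim about difference quotients.
\end{proof}

From now on, $\sigma=4\beta$ and $\zeta=\beta^m$ with a fixed $m\ge d+3$. Put
\[
f(\delta)=\frac{\alpha_\sigma(\delta)}{b-\delta},\qquad\tau^+(\delta)=\frac{\alpha_\sigma(\delta)-\alpha_\sigma(\delta+\zeta)}{\zeta},\qquad\tau^-(\delta)=\tau^+(\delta-\zeta).
\]
For $\delta,\delta'\sim\beta$, Lemma \ref{exp} gives
\begin{equation}\label{f}
\tau^\pm(\delta)\to\tau,\qquad f(\delta)=\mu+(\kappa+o(1))\beta,\qquad f(\delta)-f(\delta')=(\kappa+o(1))(\delta-\delta').
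\end{equation}
By a {\it move} from $x$ to $y$ of duration $t$ we mean the triple $(x,y,t)$. Its {\it yield} is
\[
\pi(x,y,t)=\inf_{x'\in B(x)}\mathrm E_{x'}N(t,B(y)),
\]
where the subscript indicates the position of the initial particle.

\begin{lemma}\label{true}
Let $\ell=X^{c_1}$, with $c_1>0$ small enough. W.h.p., the following hold for all $x,y\in B(0,2C_0X)$ and $-R+1\le\delta\le1.2\beta$.

(i) If $V\le U\le h$ and $H_U-\delta\ge\zeta$, then $\Gamma(x,y)\le\exp(-\alpha_\sigma(\delta)|x-y|+X\ell^{-1/5})$.

(ii) If $r=|x-y|\in[\ell,2\ell]$, there is $t>0$ such that
\[
\tau^-(\delta)-\zeta\le t/r\le\tau^+(\delta)+\zeta,\qquad\pi(x,y,t)\ge\exp((b-\delta)t-\alpha_\sigma(\delta)r-\ell^{4/5}).
\]

(iii) For every site $z$ with $\lambda_z\le2\beta$ and every $t\ge2$, $\pi(z,z,t)\ge\exp((b-\lambda_z)t-\ell^{4/5})$.
\end{lemma}
\begin{proof}
Apply (\ref{conc}) to pairs of integer points and to a grid in $\delta$ with mesh $1/X$. Interpolate using Lemma \ref{green}(i), monotonicity in $\delta$, and the boundedness of the slopes of $\alpha_\sigma$. We find that, w.h.p.,
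\begin{equation}\label{meso}
|\ln\Gamma^\sigma_\delta(x,y)+\alpha_\sigma(\delta)|x-y||\le3\ell^{3/4}
\end{equation}
for all $x,y\in B(0,10C_0X)$ with $\ell\le|x-y|\le2\ell$ and all $\delta\in[-R,\sigma/3]$.

The right-hand side of (\ref{rare}) is at most $X^{-c}$. So the probability that some ball of radius $\ell$ in this region contains $k$ points of $\{V^\sigma\ne V\}$ at mutual distances exceeding $Cr_\sigma$ is at most $CX^d(C\ell^dX^{-c})^k$. Take $c_1<\min(c/(2d),1/4)$ and $k$ large. Then, w.h.p., the part of $\{V^\sigma\ne V\}$ in each such ball is covered by $k$ balls of radius $Cr_\sigma$.

(i) Let $\varsigma$ be the exit time from $B(z,\ell)$. The quantity $\mathbf E_zY_\varsigma$ does not change if we replace $U$ by $\max(U,V^\sigma)$ outside this ball. After that, $k$ applications of Lemma \ref{green}(iv) replace $U$ by $\max(U,V^\sigma)\ge V^\sigma$ everywhere, at the price of a factor $e^{Cr_\sigma}\zeta^{-2k}$. By (\ref{exit}) and (\ref{meso}),
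\[
\mathbf E_zY_\varsigma\le\exp(-\alpha_\sigma(\delta)\ell+4\ell^{3/4}).
\]
Starting from $x$, use the equality in (\ref{stop}) for $\lfloor(|x-y|-1)/\ell\rfloor$ successive exits, and finish with $G_y\le C/\zeta$.

(ii) We have $\Gamma^\sigma_\delta(x,y)=\int_0^\infty e^{\delta t}\langle1_{B(x)},e^{-tH_{V^\sigma}}1_{B(y)}\rangle dt$. The part of the integral over $t>(\tau^++\zeta/2)r$ is at most
\[
e^{-\zeta(\tau^++\zeta/2)r}\,\Gamma^\sigma_{\delta+\zeta}(x,y)\le e^{-\zeta^2r/2+6\ell^{3/4}}\,\Gamma^\sigma_\delta(x,y).
\]
The part over $t<(\tau^--\zeta/2)r$ is estimated in the same way. So the integrand is at least $c\Gamma^\sigma_\delta/\ell$ at some $t'$ between these limits. Take $t=t'+1$, and use $V\le V^\sigma$ and the bound $p(1,\cdot,\cdot)\ge c$ on $B(x)\times B(x)$.

(iii) Let $\psi$ be the normalized ground state in $Q(z,5\rho)$. It is bounded by a constant, so $p(1,x',\cdot)\ge e^{-C\rho^2}\psi$ for $x'\in B(z)$. It remains to use the semigroup property and $\langle\psi,e^{-tH_V}\psi\rangle\ge e^{-\lambda_zt}$.
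\end{proof}

\noindent{\it Proof of Part (a).}
By isotropy, we can take $x=(X,0)$. Let $q=(\theta-\tau)/\alpha$. Choose $C_0$ so large that the particles that leave $B(0,C_0X)$ by the time $2\theta X$ contribute at most $e^{-C_0X}$ to all the means below, and so that $C_0>2\alpha$. We discard these particles. Put $\Delta_z=|z|+|x-z|-X$ and
\[
\Phi_z(t)=(b-\lambda_z)t-\alpha_\sigma(\lambda_z)(X+\Delta_z).
\]
We claim that, w.h.p.,
\begin{equation}\label{up}
\ln\mathrm EN(t,B(x))\le\max_{z\in S_K}\Phi_z(t)+o(\eps X),\qquad t\le2\theta X.
\end{equation}
Classify the trajectories according to the highest island $z\in S_K$ whose cube $J_z$ they visit, with $z=o$ if there is none. Along such a trajectory, $V=U_{\lambda_z}$. Use this potential and $\delta=\lambda_z-\eps^2$; by Lemma \ref{isl}(ii), Lemma \ref{true}(i) applies. Let $\varsigma$ be the hitting time of $J_z$, with $\varsigma=0$ if $z=o$. Since $G_x\ge c$ on $B(x)$, the supermartingale property bounds the contribution of the class by
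\[
Ce^{(b-\delta)t}\,\mathbf E_0[Y_\varsigma G_x(\xi_\varsigma)]\le e^{(b-\delta)t+C\rho}\,\Gamma(0,z)\Gamma(z,x).
\]
Together with (\ref{size}), this proves (\ref{up}).

Conversely, let $z\in S_K$ be an island with $\Delta_z=o(X)$ and $|z|,|x-z|\ge\ell$, and let $t\sim\theta X$. Divide the segments $[0,z]$ and $[z,x]$ into pieces of lengths between $\ell$ and $2\ell$. Use the moves of Lemma \ref{true}(ii) with $\delta=\lambda_z$. Their total duration is $(\tau+o(1))X<t-2$. Spend the remaining time at $z$, using Lemma \ref{true}(iii). Multiplying the yields, we get
\begin{equation}\label{low}
\ln\mathrm EN(t,B(x))\ge\Phi_z(t)-o(\eps X).
\end{equation}

Next, we localize the maximum. For $1\le k\le C\bar g$, the ellipsoid $\{\Delta_z\le k\eps X\}$ has volume at most $CX^d(k\eps)^{(d-1)/2}$. By (\ref{ratio}), the mean number of islands in it with $g_z\ge y$ is at most $Ck^{(d-1)/2}e^{-y/2}$ for $0\le y\le\bar g$. Summing over $k$ and using (\ref{size}), we see that, for each $c>0$,
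\begin{equation}\label{loc}
\max_{z\in S_K}\big(g_z-c\Delta_z/(\eps X)\big)\quad\text{is bounded from above in probability}.
\end{equation}
For $t\sim\theta X$, Lemma \ref{exp} gives
\[
\Phi_z(t)=(b-a)t-\alpha_\sigma(a)X+(\theta-\tau+o(1))\eps Xg_z-(\alpha+o(1))\Delta_z.
\]
Comparing with $z=o$ and using (\ref{loc}), we conclude that only the islands with $\Delta_z=O(\eps X)$ matter. These converge to points of $\Pi$, and
\[
\Delta_z=q\eps X\Big(\frac{|w_z|^2}{2s_z(1-s_z)}+o(1)\Big).
\]
Letting $K\to\infty$, we obtain from (\ref{up}) and (\ref{low}) that, in probability,
\begin{equation}\label{lin}
\ln\mathrm EN(t,B(x))=(b-a)t-\alpha_\sigma(a)X+(\theta-\tau)\eps X(\chi^*+o(1)),\qquad t\sim\theta X.
\end{equation}
By the parabolic Harnack inequality, $c\,\mathrm EN(t-1,B(x))\le p(t,x,0)\le C\,\mathrm EN(t+1,B(x))$. This proves Part (a) with $l(X)=(b-a)\theta X-\alpha_\sigma(a)X$.
\medskip

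\noindent{\it Proof of Part (b).}
Take $\theta=\mu>\tau$, so that $q=\kappa/\mu$ and $\theta-\tau=b\kappa$. Put $t_*(X)=f(a)X$. The statement about $T_B$ follows from (\ref{lin}) and (\ref{up}), since each $\Phi_z$ is increasing. We treat $T$ and $T_A$ in four steps.

\smallskip\noindent{\it Step 1. The population is not faster than the best chain.}
Let $F$ be either $B(x)$ or a sphere $\{|y|=X'\}$ with $X'\sim X$. Cover the sphere by at most $CX^{d-1}$ unit balls centered on it; $B(x)$ is covered by itself. A {\it chain} is a sequence $z_0=o,z_1,\dots,z_k\in S_K$ with increasing heights, followed by the center $z_{k+1}$ of one of these balls. Its cost is
\[
\sum_{j=0}^kf(\lambda_{z_j})|z_{j+1}-z_j|.
\]
Let $\mathcal C_K$ be the least cost. We claim that, w.h.p., the $\mathrm P$-probability that $F$ is reached before the time $\mathcal C_K-o(\eps X)$ tends to zero.

Given a trajectory, let $t_0=0$. Let $t_{j+1}$ be the first time from $t_j$ on at which it is in $F$ or in a cube $J_z$ with $g_z>g_{z_j}$, and let $z_{j+1}$ be the corresponding center. This assigns a chain to each trajectory that reaches $F$. On $[t_j,t_{j+1})$, we have $V=U_{\lambda_{z_j}}$ along the trajectory. Put
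\[
\delta_j=\lambda_{z_j}-\eps^2,\qquad d_j=f(\delta_j)|z_{j+1}-z_j|-4b^{-1}X\ell^{-1/5},\qquad e_j=t_j-\sum_{i<j}d_i.
\]
If $F$ is reached before the time $\sum d_i$, there is a first $j$ with $e_{j+1}<0$. Then $e_0=0$ and $e_1,\dots,e_j\ge0$. Since $b-\delta_i$ increases with $i$, summation by parts gives $\sum_{i\le j}(b-\delta_i)(e_{i+1}-e_i)\le0$, that is,
\[
\sum_{i\le j}(b-\delta_i)(t_{i+1}-t_i)\le\sum_{i\le j}(b-\delta_i)d_i.
\]
Write $v=(b-\delta_i)+(\delta_i-U_{\lambda_{z_i}})$ on the $i$-th time interval. Use the strong Markov property, (\ref{stop}), Lemma \ref{green}(i) and Lemma \ref{true}(i). For given $z_0,\dots,z_{j+1}$, the mean number of such trajectories, stopped at $t_{j+1}$, is at most
\[
\prod_{i\le j}\exp\big((b-\delta_i)d_i-\alpha_\sigma(\delta_i)|z_{i+1}-z_i|+2X\ell^{-1/5}\big)\le\exp(-X\ell^{-1/5}).
\]
There are at most $CX^{d-1}2^{|S_K|}$ sequences $z_0,\dots,z_{j+1}$. For a complete chain, $\sum d_i\ge(1-C\eps^2)\mathcal C_K-C|S_K|X\ell^{-1/5}$. The claim now follows from (\ref{size}).

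\smallskip\noindent{\it Step 2. A large population can follow a chain.}
Call a point $y$ {\it populated} if $B(y)$ contains at least $e^{\ell^2}$ particles. Consider at most $X$ consecutive moves, with durations at most $C\ell$ and yields at least $\pi_j\ge e^{-C\ell}$. Suppose that there are $N_0$ particles in the first ball and that
\begin{equation}\label{lln}
N_j:=N_0\prod_{i<j}(\pi_i/2)\ge e^{\ell^2}\quad\text{for all }j.
\end{equation}
The number of descendants of one particle during a move has second moment at most $e^{C\ell}$, by comparison with the Yule process of rate $b$. By the Chebyshev inequality, with $\mathrm P$-probability at least $1-Xe^{-\ell}$, the target ball contains at least $N_j$ particles after $j$ moves, for every $j$.

Suppose that an island $z$ with $\lambda_z\sim\beta$ is populated, and that $\ell\le|y-z|\le2X$. Take moves from $z$ to $y$ as in Lemma \ref{true}(ii), with $\delta=\lambda_z$. Since $\tau<\mu$, their durations and lengths satisfy $t_j<f(\lambda_z)r_j$. Precede them by moves from $z$ to $z$ of duration $\ell$, whose total duration is
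\[
\sum_j\big(f(\lambda_z)r_j-t_j\big)+X\ell^{-1/6},
\]
rounded up to a multiple of $\ell$. The logarithm of the yield of the $j$-th traveling move is at least $-(b-\lambda_z)(f(\lambda_z)r_j-t_j)-\ell^{4/5}$. The waiting compensates for all these losses in advance, so (\ref{lln}) holds. Hence $y$ is populated after a time at most
\begin{equation}\label{leg}
f(\lambda_z)|y-z|+2X\ell^{-1/6}.
\end{equation}

\smallskip\noindent{\it Step 3. Leaving the origin.}
There is $c>0$ such that, uniformly in $\omega$ and $|y|\le ct$,
\begin{equation}\label{start}
\mathrm P\big(N(t,B(y))\ge e^{ct}\big)\to1\quad\text{as }t\to\infty.
\end{equation}
Indeed, our process contains a branching Brownian motion with the rate $b-h$. With probability tending to one, the latter has at least $e^{(b-h)t/2-\sqrt t}$ particles at time $t/2$, and, by the Markov inequality, most of them are in $B(0,ct)$. Follow one descendant of each. They land in $B(y)$ independently, with probabilities at least $e^{-5c^2t}$. This gives (\ref{start}) for small $c$.

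Fix a unit vector $e$. Consider the cylinder of radius $X\sqrt\eps$ around the segment $[0,Xe]$. For each $i\le2\log_2(1/\eps)$, cover it by at most $C2^{i(d+1)}$ boxes with side $4^{-i}X$ along $e$ and $2^{-i}X\sqrt\eps$ in the other directions. Use (\ref{ratio}) and the independence of distant sites. If $C_1$ is large, a given box contains no island of height at least $-C_1i$ with probability at most $\exp(-8^i)$. So, for large $i_0$, all the boxes with $i\ge i_0$ contain such islands with probability at least $1-\exp(-4^{i_0})$.

On this event, take any $y$ in the cylinder with $\eps X\le|y|\le2^{-i_0}X$. For each $i$ in the above range with $2^{-i}X\le|y|/2$, choose such an island in the box that contains $2^{-i}Xy/|y|$. The sine of the angle between $y$ and $e$ is at most $2^i\sqrt\eps$, so the island is within $C2^{-i}X\sqrt\eps$ of the segment $[0,y]$. Consecutive islands are at a distance of order $2^{-i}X$. Therefore the broken line from $0$ to $y$ through them has length at most $|y|(1+C\eps)$. By (\ref{start}), the first island is populated at a time $O(\eps^2X)$. By (\ref{leg}) and (\ref{f}), the point $y$ is populated, with $\mathrm P$-probability $1-o(1)$, at a time not exceeding
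\begin{equation}\label{launch}
f(a)|y|+C\eps|y|\ln(X/|y|)+o(\eps X).
\end{equation}

\smallskip\noindent{\it Step 4. Passing to the limit.}
Let $F=B(x)$, and let $\Delta$ be the largest of the $\Delta_{z_j}$ in a chain. The cost of the chain is at least
\[
f(a)X+\mu\Delta/2-2\kappa\eps X\max(g_{z_k},0).
\]
Compare it with the chain without islands and use (\ref{loc}). We see that only the islands with $\Delta_z=O(\eps X)$ matter. They converge to finitely many points of $\Pi$, with distinct $s$. A chain on which $s$ is not increasing has an extra length of order $X$. For the other chains,
\[
|z_{j+1}-z_j|=X(s_{z_{j+1}}-s_{z_j})+q\eps X\Big(\frac{|w_{j+1}-w_j|^2}{2(s_{j+1}-s_j)}+o(1)\Big).
\]
Since $\mu q=\kappa$, it follows from (\ref{f}) that, in probability,
\begin{equation}\label{CK}
\mathcal C_K=t_*(X)-\kappa\eps X(\chi_K+o(1)).
\end{equation}

Removing a point that is not higher than its predecessor does not decrease the sum in (\ref{chi}). So $\chi_K$ is non-increasing in $K$, and the condition on the order of the heights can be dropped. By the Borel--Cantelli lemma, for all large $i$, the set
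\[
\{2^{-i}<s<1.5\cdot2^{-i},\ |w|<2^{-i},\ g>-Ci\}
\]
contains a point of $\Pi$. These points give a lower bound on $\chi_K$ that does not depend on $K$. Hence $\chi>-\infty$.

Let $\mathcal K$ be the sum of the quadratic terms for an optimal sequence in (\ref{chi}). Then $\mathcal K\ge|w_j|^2/(2s_j(1-s_j))$ for each $j$. The maximum of $g-|w|^2/(4s(1-s))$ over $\Pi$ is finite; let $\chi'$ be its positive part. For large $K$, the optimal sequence is not empty, and
\begin{equation}\label{first}
Ks_1+\mathcal K/2\le\chi'-\chi.
\end{equation}
In particular, $s_1\to0$ and $w_1\to0$ as $K\to\infty$.

We can therefore populate the first island of the corresponding chain by Step 3, and follow the rest of the chain by Step 2. Except on an event whose probability is small for large $K$, the point $x$ is populated at a time that depends only on $\omega$ and does not exceed
\[
\mathcal C_K+\eps X\big(Cs_1\ln(1/s_1)+o(1)\big).
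\]
This bound and the bound of Step 1 hold with $\mathrm P$-probability $1-o(1)$, so they apply to both $T$ and $T_A$. Use (\ref{CK}), and let $X\to\infty$ and then $K\to\infty$. This proves the joint convergence.

It remains to show that $\chi<\chi^*$. Let $(s^*,w^*,g^*)$ be the maximizer in the definition of $\chi^*$. If an optimal sequence in (\ref{chi}) ends at another point, then $\chi_K$ does not exceed the second largest value of $g-|w|^2/(2s(1-s))$. Suppose that it ends at the maximizer. By (\ref{first}), it stays in a bounded range of $w$ that does not depend on $K$. So its earlier heights are at most $g^*-c'$, with a random $c'>0$ independent of large $K$, and $\chi_K\le\chi^*-c's^*$. Finally, $\chi$ is not a constant, since $\chi^*$ is unbounded from below.
\medskip

\noindent{\it Proof of Part (c).}
Let $X=t/\mu$ and $\Lambda=\frac{d-1}{2}\ln(1/\eps)$. Choose $\hat a=a-\hat g\eps$ so that
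\[
n(\hat a)(X/\Lambda)^d\int_{\R^d}e^{-|y|}dy\to1.
\]
By (\ref{ratio}), $\hat g\sim\Lambda$. As before, the points $(\Lambda z/X,\,g_z-\hat g)$ converge to a Poisson process, now with intensity proportional to $e^{-g}dy\,dg$. The argument for (\ref{loc}) shows that $\max_{S_0}(g_z-\hat g-c\Lambda|z|/X)$ is bounded from above in probability for each $c>0$. Hence
\[
\Theta_X:=\max_{z\in S_0}\big(g_z-\hat g-\Lambda|z|/X\big)\Rightarrow\Theta,
\]
and, for the maximizer, $\Lambda|z|/X$ and $g_z-\hat g$ are bounded in probability, with the former also bounded away from zero. We claim that the sphere of a non-random radius $X'\sim X$ is reached at the time
\begin{equation}\label{sph}
f(\hat a)X'-\kappa\eps X(\Theta_X+o(1)).
\end{equation}

For the upper bound, apply Step 3 with $2^{i_0}\asymp\Lambda^{3/4}$ to $\eps^{-d}$ directions whose cylinders cover $B(0,X/2)$. The exceptional probability is at most $\eps^{-d}\exp(-c\Lambda^{3/2})\to0$. Populate the maximizer $z$, and then move radially by Step 2. A point of the sphere is populated by the time
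\[
f(a)|z|+C\eps|z|\ln\Lambda+f(\lambda_z)(X'-|z|)+o(\eps X).
\]
By (\ref{f}), this equals (\ref{sph}).

For the lower bound, use Step 1 with $K=0$, and fix a small $\eta'>0$. Let $z=z_k$ be the last island of a chain, and let $|z|+\Delta$ be the length of the chain up to $z$. If $k=0$, or $g_z\le(1-\eta')\Lambda$, or $\Delta\ge\Lambda^2\eps X$, then the cost exceeds $f(\hat a)X'+c\Lambda\eps X$; in the last case we use (\ref{size}). For the other chains, $z_{k-1}$ lies in an ellipsoid with foci $0$ and $z$ and with volume at most $CX^d(\Lambda^2\eps)^{(d-1)/2}$. By (\ref{pair}) and (\ref{ratio}), the mean number of such pairs with $g_{z_{k-1}}>2\eta'\Lambda$ is at most
\[
C\Lambda^{d}e^{\Lambda}e^{-(1+\eta'-o(1))\Lambda}\to0.
\]
So, w.h.p., the cost of each remaining chain is at least
\begin{multline*}
f(a-2\eta'\Lambda\eps)|z|+f(\lambda_z)(X'-|z|)\\
\ge f(\hat a)X'+\kappa\eps\big[(1-4\eta')\Lambda|z|-(1+o(1))(g_z-\hat g)X\big].
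\end{multline*}
Here we used $g_z-\hat g\ge-(\eta'+o(1))\Lambda$. Minimizing over $z$ and letting $\eta'\downarrow0$, we obtain (\ref{sph}).

Put $r_*(t)=t/f(\hat a)$ and $X'=r_*(t)+y\kappa\eps X/\mu$. Then $t=f(\hat a)X'-\kappa\eps X(y+o(1))$. Fix $\eta''>0$. Up to events of vanishing probability, we have the following alternatives. If $\Theta_X<y-\eta''$, the sphere is not reached by the time $t$, so $M_t<X'$. If $\Theta_X>y+\eta''$, a point of the sphere is populated before the time $t-\ell$. It is then still populated at time $t$ by (\ref{lln}), since a move from a point to itself with duration in $[\ell,2\ell]$ has yield at least $c\ell^{-d/2}e^{(b-h)\ell}>2$. So $M_t\ge X'-1$. This proves Part (c).
\medskip

\noindent{\it Proof of Part (d).}
The function $\alpha(\delta)/(b-\delta)$ is continuous on $(-\infty,0]$ and tends to zero at $-\infty$. Let $\mu'$ be its maximum, attained at $\delta^*$, and take $R>|\delta^*|+2$. By (\ref{comp}), $|\alpha_\sigma-\alpha(\cdot)|\le\zeta^2$ on $[-R,0]$.

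Apply Lemma \ref{true}(i) with $U=V$ and $\delta=\delta^*-\zeta$. Both $\mathrm P(T(x)\le t)$ and $\mathrm EN(t,B(x))$ are at most $Ce^{(b-\delta)t}\Gamma(0,x)$. This tends to zero for $t\le(\mu'-C\zeta)X$, which gives the three lower bounds.

For the upper bounds, note that the maximality of $\delta^*$ implies $\tau^-(\delta^*)\le\mu'+C\zeta$. If $\delta^*<0$, it also implies $\tau^+(\delta^*)\ge\mu'-C\zeta$. If $\delta^*=0$, the last inequality still holds: by (\ref{comp}) and the assumption $b\tau\ge\alpha$,
\[
\tau^+(0)\ge\tau_\zeta-C\zeta\ge\tau-C\zeta\ge\mu'-C\zeta.
\]
Thus Lemma \ref{true}(ii) provides, for each piece of $[0,x]$ of length $r\in[\ell,2\ell]$, two moves. The one with $\delta=\delta^*+\zeta$ is slow: $t\ge(\mu'-C\zeta)r$. The one with $\delta=\delta^*-\zeta$ is fast: $t\le(\mu'+C\zeta)r$. Both have $t\le C\ell$ and
\[
\ln\pi\ge(b-\delta^*)(t-\mu'r)-C\zeta r.
\]
Choose the slow move when the sum of $t-\mu'r$ over the previous moves is negative, and the fast move otherwise. All these sums are then $O(\zeta X)$. So (\ref{lln}) holds with $N_0=e^{C\zeta X}$, and (\ref{start}) provides this many particles in a time $O(\zeta X)$. Hence $x$ is populated at a time $(\mu'+O(\zeta))X$. It remains to recall that $\zeta=\beta^m$ with $m$ arbitrary.
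\medskip

\noindent{\it Proof of Part (e).}
As $\nu\to\infty$, $V^\sigma\to h$ locally uniformly in probability. For fixed $\sigma,\delta,x,y$, the resolvent identity and Lemma \ref{green}(ii) show that $\Gamma^\sigma_\delta(x,y)$ converges to the same quantity for the constant potential $h$. Since (\ref{conc}) is uniform in $\nu$, we get $\alpha_\sigma(\delta)\to\sqrt{2(h-\delta)}$. By (\ref{comp}), $\alpha(\delta)\to\sqrt{2(h-\delta)}$ for $\delta\le0$. By concavity and Lemma \ref{exp},
\[
\frac{\alpha(-\delta)-\alpha(0)}{\delta}\le\tau\le\tau_\delta+C\delta,\qquad\delta>0.
\]
Let $\nu\to\infty$ and then $\delta\downarrow0$. \qed

\section{Appendix}

Here we prove (\ref{lif}) and Lemma \ref{isl}. Distances between sites are taken in the sup-norm.

\medskip\noindent{\it Proof of (\ref{lif}).}
For the lower bound, require a ball of radius $(j_d/u)^{1/2}+2$ to be free of Poisson points. For the upper bound, put $r=u^{-1/2}$ and $\vartheta=1/(d+4)$. Cover $D$ by at most $r^{d-\vartheta/2}$ disjoint cubes of side $r^\vartheta$. Let $D_0$ be the union of those that contain no Poisson points.

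Suppose that $\lambda(D)\le u$, and let $\psi\ge0$ be the normalized ground state, extended by zero. In each of the other cubes, $V\ge c$ on a set of measure at least $c$. So the Poincar\'e inequality gives $\int_{D\setminus D_0}\psi^2\le Cr^{\vartheta(d+2)}u$. The function $(\psi-r^{-d/2-\vartheta})_+$ therefore vanishes outside a set of measure $|D_0|+Cr^{d-1}$, and its norm is at least $1-r^{-\vartheta/2}$. The Faber--Krahn inequality gives $\nu|D_0|\ge\I(u)(1-Cr^{-\vartheta/2})$. There are at most $2^{r^{d-\vartheta/2}}$ choices of $D_0$, and (\ref{lif}) follows.

The proof is uniform for $\nu$ in compact subsets of $(0,\infty)$. It also applies, uniformly in $k\in[1/2,2]$, with $W$ replaced by $k^{-2}W(\cdot/k)$ or by half of this function.

\medskip\noindent{\it Proof of Lemma \ref{isl}.}
Call a site $z$ {\it marked} if $\lambda(Q(z,\rho))\le(1+2\eta)\beta$. Call a set {\it regular} if its $100\rho$-neighborhood contains no two marked sites at a distance between $3\rho$ and $100\rho$. By (\ref{lif}) and independence, a given pair of such sites is marked with probability at most $X^{-1.7d}$. On the other hand, $\PP(\lambda_0\le u)\ge X^{-1.1d}$ for $u\ge(1-\eta)\beta$.

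Let $D$ be a bounded regular open set, $U\ge V$, and $\lambda(D,U)\le(1+\eta)\beta$. We claim that there is a marked site $z$ such that $Q(z,\rho)$ meets $D$ and
\begin{equation}\label{locz}
\lambda(Q(z,5\rho),U)\le\lambda(D,U)+e^{-cL}.
\end{equation}
Let $Z$ be the union of the cubes $Q(z,\rho)$ that meet $D$ and have marked centers. The IMS formula gives
\[
\mathcal E(\psi)\ge(1+2\eta)\beta\|\psi1_{Z^c}\|^2-C\rho^{-2}\|\psi\|^2,\qquad\psi\in H^1_0(D).
\]
In particular, $Z$ is not empty. Let $\psi$ be a normalized ground state, and let $\phi=\exp(\sqrt{\eta\beta/2}\,{\rm dist}(\cdot,Z))$. Applying the last inequality to $\phi\psi$ and using (\ref{agmon}), we get $\|\phi\psi\|\le C$.

The marked sites in question form groups of diameter at most $2\rho$, more than $100\rho$ apart. Choose a site $z$ in each group, and a cutoff equal to one on $Q(z,4\rho)$ and supported in $Q(z,5\rho)$. Outside the cubes $Q(z,4\rho)$, the norm of $\psi$ is at most $Ce^{-cL}$. By (\ref{agmon}), the product of $\psi$ and one of these cutoffs has Rayleigh quotient at most $\lambda(D,U)+e^{-cL}$. This proves (\ref{locz}).

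By the IMS formula, each site with $\lambda_z\le(1+\eta)\beta$ has a marked site within $5\rho$. Suppose that $z$ is such a site and $\{z\}$ is regular. Then all such sites within $32\rho$ of $z$ are in fact within $12\rho$. The first minimizer among them is an island. Thus
\begin{equation}\label{near}
\text{there is an island $z'$ within $12\rho$ of $z$ with }\lambda_{z'}\le\lambda_z.
\end{equation}
Consequently, $\rho^dn(u)\le\PP(\lambda_0\le u)\le C\rho^dn(u)+CX^{-1.7d}$. Together with (\ref{lif}), this gives the first two claims of (i).

To prove (ii), note that $D=B(0,X^{3/2})$ and its $\rho$-neighborhood are regular w.h.p. If $\lambda(D,U_u)<u-2e^{-cL}$, then (\ref{locz}) gives a site $z$ with $\lambda_z\le\lambda(Q(z,5\rho),U_u)<u$. By (\ref{near}), $U_u=h$ on $Q(z,5\rho)$, a contradiction. Since $U_u=h$ outside $B(0,C_0X)$, the IMS formula gives $H_{U_u}\ge u-2e^{-cL}-CX^{-3}\ge u-\eps^3$.

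It remains to prove the last claim of (i). Let $u\sim\beta$, $r\sim\rho L$, and $F_r(u)=\PP(\lambda(Q(0,r))\le u)$. Then
\begin{equation}\label{sand}
(1-o(1))(2r)^dn(u)\le F_r(u)\le(1+o(1))(2r)^dn(u+e^{-cL}).
\end{equation}
The upper bound follows from (\ref{locz}) and (\ref{near}). The lower bound follows from the Bonferroni inequality and (\ref{pair}), whose proof used only the first two claims of (i).

Let $g$ be bounded, of either sign. Put $k^2=1+g\eps/u$ and $\I=\I(u)$, so that $k^{-d}=e^{-(g+o(1))/\I}$. Let $\widetilde V$ be the potential built from $k^{-2}W(\cdot/k)$. Put $D=Q(0,kr)$ and $\mathcal A=\{\lambda(D,\widetilde V)\le u\}$. Dilating the space by the factor $k$, we get
\[
F_r(u+g\eps)=\PP_{\nu k^{-d}}(\mathcal A),
\]
where the subscript is the intensity of the cloud.

The event $\mathcal A$ depends on the points in the $2$-neighborhood $D'$ of $D$, and $|D'|\le C\I L^{2d}$. The function
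\[
\Psi(y)=\ln\PP_{\nu e^y}(\mathcal A)+\nu e^y|D'|
\]
is the logarithm of a series $\sum_jc_je^{jy}$ with $c_j\ge0$, so it is convex. By (\ref{lif}), $\Psi(y)=e^y(\nu|D'|-\I)+O(\I^{1-c})$ for $|y|\le1$. Bounding $\Psi'$ by difference quotients with the step $\I^{-c/2}$, we get $\Psi'(y)=e^y(\nu|D'|-\I)+o(\I)$ for $|y|\le1/2$. Therefore
\begin{equation}\label{tilt}
F_r(u+g\eps)=e^{g+o(1)}\,\PP(\mathcal A).
\end{equation}

We now replace $\widetilde V$ by $V$. Let $\psi$ be the normalized ground state for $\widetilde V$ in $D$, and fix $\eta'>0$. If $\mathcal A$ occurs and $\int\widetilde V\psi^2>\eta'u$, then $\lambda(D,\widetilde V/2)\le(1-\eta'/2)u$. By (\ref{lif}), this has probability $o(\PP(\mathcal A))$. So suppose that $\mathcal A$ occurs and $\int\widetilde V\psi^2\le\eta'u$. We have $|V-\widetilde V|\le C\eps/\beta$ on the $2$-neighborhood $\Omega$ of $\omega$, and $V=\widetilde V=0$ elsewhere. Moreover,
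\[
\int_\Omega\psi^2\le C\int\widetilde V\psi^2+Cu^{3/2}.
\]
Indeed, away from a boundary layer of $D$ of fixed width, apply the Harnack inequality in each unit cube that meets $\Omega$: near such a cube there is a ball of fixed radius on which $\widetilde V\ge c$. In the layer, use $\psi\le e\cdot e^{t\Delta_D/2}\psi$ with $t=1/u$, where $\Delta_D$ is the Dirichlet Laplacian. The semigroup is a tensor product of one-dimensional ones. The restriction of one factor to a bounded neighborhood of an endpoint has squared Hilbert--Schmidt norm $O(t^{-3/2})$, which gives the last term.

Using $\psi$ as a test function, we get $\lambda(D,V)\le u+C\eta'\eps$. Thus $\PP(\mathcal A)\le(1+o(1))F_{kr}(u+C\eta'\eps)$. By (\ref{sand}) and (\ref{tilt}),
\[
n(u+g\eps)\le e^{g+o(1)}\,n(u+C\eta'\eps).
\]
Here $u\sim\beta$ and $\eta'>0$ are arbitrary. Hence $n(u_1)/n(u_2)\le\exp((u_1-u_2)/\eps+o(1))$ whenever $u_1,u_2\sim\beta$ and $u_1-u_2=O(\eps)$. Exchanging $u_1$ and $u_2$ gives the opposite inequality. \qed

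\begin{thebibliography}{99}
\bibitem{Al} K. Alexander, {\it A note on some rates of convergence in first-passage percolation}, Ann. Appl. Probab. 3 (1993).
\bibitem{AGG} R. Arratia, L. Goldstein, L. Gordon, {\it Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989).
\bibitem{Br} M. Bramson, {\it Maximal displacement of branching Brownian motion}, Comm. Pure Appl. Math. 31 (1978).
\bibitem{CD} J. \v Cern\'y, A. Drewitz, {\it Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model}, Ann. Probab. 48 (2020).
\bibitem{CP} F. Comets, S. Popov, {\it Shape and local growth for multidimensional branching random walks in random environment}, ALEA 3 (2007).
\bibitem{DS} A. Drewitz, L. Schmitz, {\it Invariance principles and log-distance of F-KPP fronts in a random medium}, arXiv:2102.01047.
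\bibitem{En} J. Engl\"ander, {\it Quenched law of large numbers for branching Brownian motion in a random medium}, arXiv:0806.2512.
\bibitem{HK} P. Hebbar, L. Koralov, {\it Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching}, arXiv:2601.10833.
\bibitem{KLZ} Y. H. Kim, E. Lubetzky, O. Zeitouni, {\it The maximum of branching Brownian motion in $\R^d$}, Ann. Appl. Probab. 33 (2023).
\bibitem{KV} L. Koralov, B. Vainberg, {\it Global limit theorem for parabolic equations with a potential}, arXiv preprint (2021).
\bibitem{LS} S. Lalley, T. Sellke, {\it Travelling waves in inhomogeneous branching Brownian motions. II}, Ann. Probab. 17 (1989).
\bibitem{Le} M. Ledoux, {\it The Concentration of Measure Phenomenon}, AMS, 2001.
\bibitem{NS} Y. Nishimori, Y. Shiozawa, {\it Limiting distributions for the maximal displacement of branching Brownian motions}, arXiv:1903.02851.
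\bibitem{OR} M. Ortgiese, M. Roberts, {\it Intermittency for branching random walk in Pareto environment}, Ann. Probab. 44 (2016).
\bibitem{Sz1} A.-S. Sznitman, {\it Distance fluctuations and Lyapounov exponents}, Ann. Probab. 24 (1996).
\bibitem{Sz} A.-S. Sznitman, {\it Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{Sz2} A.-S. Sznitman, {\it On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation}, arXiv:2203.08123.
\end{thebibliography}

\end{document}
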